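\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\A}{\mathscr{P}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\BGG}{\operatorname{BGG}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gs}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

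\begin{document}
\title{Bernstein--Gelfand--Gelfand resolutions of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dhillon identified the constructible heart of a highest weight category with the complexes of standard objects in which each standard object lies in the degree given by its length. We remove the restriction on degrees. In any highest weight category, we determine which prescriptions of degrees admit such a description. For a block of Category $\OO$, we prove that the homotopy category of all complexes of Verma modules is the derived category of the constructible heart, that it is a retract of $D^b(\OO)$, and that its image is cut out by a graded $\Ext$ vanishing. We also prove that a simple module in a regular block of parabolic Category $\OO$ has a resolution by generalized Verma modules, of any shape, if and only if its Schubert variety is rationally smooth.
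\end{abstract}
\maketitle

\section{Introduction}

A sheaf on a stratified space contains one subsheaf for each open union of strata, and applying a fiber functor to these yields a representation of the poset of strata. We imitate this construction in Category $\OO$, and use it to describe all complexes of Verma modules up to quasi-isomorphism.

Let us first recall where the problem comes from. Fix a complex semisimple Lie algebra $\g$ with Borel subalgebra $\fb$ and Weyl group $W$. For $w\in W$, of length $\ell_w$, let $M_w$ be the Verma module of highest weight $-w\rho-\rho$ and $L_w$ its simple quotient. To each $y\in W$ is attached a complex
\begin{equation}\label{classical}
0\to M_e\to\bigoplus_{w\leqslant y,\ \ell_w=1}M_w\to\cdots\to\bigoplus_{w\leqslant y,\ \ell_w=\ell_y-1}M_w\to M_y\to 0.
\end{equation}
For the longest element, this is the resolution of the trivial module due to Bernstein--Gelfand--Gelfand \cite{BGG}. By work of Gabber--Joseph, Enright--Hunziker and Boe--Hunziker, it resolves $L_y$ exactly when the Schubert variety $X_y$ is rationally smooth \cite{GJ,EH,BH}. The last two papers include regular parabolic blocks, and Mazorchuk--Mr\dj{}en treated the analogous complex in singular blocks \cite{MM}. Dhillon then proved that the complexes with each $M_w$ placed in degree $\ell_w$ form the heart of the constructible $t$-structure, and did so in any highest weight category \cite{Dh}.

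In these results the shape of the complex is fixed in advance. Humphreys' question of which simple modules can be resolved by sums of Verma modules \cite[\S6.5]{Hu} involves no such restriction. Indeed, when $X_y$ is not rationally smooth, the Kazhdan--Lusztig polynomials call for a complex in which some $M_w$ occurs in several degrees. Less is known about complexes of arbitrary shape. Griffeth--Norton characterized the categories in which \emph{every} simple object has such a resolution \cite{GN}, and Dhillon exhibited a simple $\fsl_4$-module with none \cite[\S8]{Dh}.

Informally, our answer is the following. To every object $N$ of $D^b(\OO)$ one can attach, functorially, a complex $RN$ of Verma modules with the same Euler characteristic. For a simple module, its multiplicities are the coefficients of the Kazhdan--Lusztig polynomials. If $N$ is quasi-isomorphic to any complex of Verma modules, then that complex is homotopy equivalent to $RN$. Moreover, just as complexes like \eqref{classical} form the constructible heart, arbitrary complexes of Verma modules form its derived category.

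\section{Statement of results}

Let $k$ be a field and $\A^\heartsuit$ a $k$-linear highest weight category with finite poset $\W$ and bounded derived category $\A$. We write $L_w,M_w,A_w,P_w$ for its simple, standard, costandard and indecomposable projective objects. Let $\M$ be the category of finite direct sums of standard objects. A \emph{standard complex} is a bounded complex over $\M$. It is \emph{minimal} if no component of its differential is an isomorphism. Our subject is the tautological functor
\[F:K^b(\M)\to\A.\]
We say that an object of $\A$ \emph{admits a standard resolution} if it lies in the essential image of $F$. For an object of $\A^\heartsuit$, this amounts to having a finite left resolution by objects of $\M$, cf.\ Lemma \ref{basic}.

Let $\ell:\W\to\Z$ be a length function, i.e.\ a strictly increasing function. Let $\BGG$ be the abelian category of standard complexes in which $M_w$ occurs only in degree $\ell_w$. The constructible heart $\A^\heartsuit_{con}$ consists of the $N$ with $\Ext^n(N,A_w)=0$ for all $w$ and all $n\neq-\ell_w$ \cite[\S6]{Dh}. The main theorem of \cite{Dh} is that $F$ induces an equivalence
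\begin{equation}\label{dh}\BGG\simeq\A^\heartsuit_{con}.\end{equation}

\subsection{Resolutions of prescribed shape}
We first find the natural limits of \eqref{dh}. Here we also allow $\A^\heartsuit$ to be the category of graded modules over a graded quasi-hereditary algebra, with $\gs{1}$ the shift raising degrees by one. Let $\Lambda$ index the standard objects. Thus $\Lambda=\W$ in the ungraded case, and $\Lambda=\W\times\Z$, with $M_{(w,j)}=M_w\gs{j}$, in the graded case.

A \emph{shape} is any subset $\Sigma\subset\Lambda\times\Z$. Let $\BGG_\Sigma\subset K^b(\M)$ be the full subcategory of complexes in which $M_\lambda$ occurs in degree $a$ only if $(\lambda,a)\in\Sigma$. Let $\A_\Sigma\subset\A$ be the full subcategory of objects $N$ with $\Ext^{-a}(N,A_\lambda)=0$ for $(\lambda,a)\notin\Sigma$. For an integer $m$, consider the condition
\[(E_m)\qquad \Ext^{m+a-b}(M_\lambda,M_\mu)=0\quad\text{for all }(\lambda,a),(\mu,b)\in\Sigma\text{ with }m+a-b>0.\]

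\begin{theo}\label{shape}
For any shape $\Sigma$, the functor $F:\BGG_\Sigma\to\A_\Sigma$ is
\begin{enumerate}
\item essentially surjective if and only if $(E_1)$ holds;
\item full if and only if $(E_0)$ holds;
\item faithful if $(E_{-1})$ holds.
\end{enumerate}
\end{theo}

This contains \eqref{dh}. Indeed, a higher extension of $M_y$ by $M_w$ forces $\ell_y<\ell_w$, so the shape $\{(w,\ell_w)\}$ satisfies $(E_m)$ for all $m\leqslant1$. In addition, there are no nonzero homotopies between complexes of this shape.

\subsection{Resolutions of arbitrary shape}
We return to the ungraded setting, and now impose no condition on degrees. Let us say that $\A^\heartsuit$ is of \emph{Verma type} if, for some $e\in\W$,
\begin{itemize}
\item[(V1)] every $M_w$ has socle $L_e$, and $[M_w:L_e]=1$;
\item[(V2)] $\Hom(M_y,M_w)\neq0$ whenever $y\leqslant w$.
\end{itemize}
For a poset $S$, write $\tilde H_n(S)$ for the reduced homology of its order complex with coefficients in $k$, so that $\tilde H_{-1}(\emptyset)=k$. We will sometimes assume the following condition on open intervals:
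\begin{itemize}
\item[(CM)] for all $z<w$, one has $\tilde H_n((z,w))=0$ unless $n=\ell_w-\ell_z-2$.
\end{itemize}
All three conditions hold for every block of $\OO$, including singular and nonintegral ones. They also hold for Bruhat constructible perverse sheaves on a flag variety, with coefficients in any field. See Section \ref{facts}. Our main result is the following.

\begin{theo}\label{main}
Suppose $\A^\heartsuit$ is of Verma type.
\begin{enumerate}
\item There is a triangulated functor $R:\A\to K^b(\M)$ with $RF\simeq\id$, and there are natural isomorphisms $\Ext^n(FRN,A_w)\simeq\Ext^n(N,A_w)$.
\item An object $N$ admits a standard resolution if and only if $N\simeq FRN$. In this case its minimal standard resolution is unique up to isomorphism of complexes, and every summand of $N$ admits a standard resolution.
\item If \textup{(CM)} holds, then totalization extends \eqref{dh} to an equivalence
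\[K^b(\M)\simeq D^b(\BGG)\simeq D^b(\A^\heartsuit_{con}).\]
\end{enumerate}
\end{theo}

In Category $\OO$ the image of $F$ can also be described by a vanishing condition. We use the Koszul grading, normalized so that the top of $M_w$ and the socle of $A_w$ lie in degree zero.

\begin{theo}\label{graded}
Let $\A^\heartsuit$ be a block of $\OO$, and $\A^{gr}$ the bounded derived category of its graded version. The assignment $M_w\mapsto M_w\gs{-\ell_w}$ defines a fully faithful functor $K^b(\M)\to\A^{gr}$. Its essential image consists of the objects $N$ with
\begin{equation}\label{wt}\Ext^n(N,A_w\gs{j})=0\qquad\text{for all }n,\text{ all }w,\text{ and all }j\neq-\ell_w.\end{equation}
Hence an object of $\A$ is quasi-isomorphic to a complex of Verma modules if and only if it has a graded lift satisfying \eqref{wt}.
\end{theo}

We make three remarks. First, one cannot expect $F$ itself to be full, since $\Ext^1(M_e,M_s)\neq0$ already for $\fsl_2$. Second, some hypothesis is needed in Theorem \ref{main}. In Section \ref{examples} we give a highest weight category with four simple objects in which minimal standard resolutions are not unique. For the classical resolution of a finite dimensional module, uniqueness goes back to Rocha-Caridi \cite{RC}. Third, part (3) is an instance of the relation between Cohen--Macaulay posets and Koszul algebras found by Polo and Woodcock \cite{Po,Wo}. Likewise, the vanishing of extensions between Verma modules behind Theorem \ref{graded} is due, for a regular block, to Ko--Mazorchuk \cite[\S4]{KM}.

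\subsection{Highest weight modules admitting resolutions}
In a category of Verma type, $M_y$ is a subobject of $M_w$ in a unique way for each $y\leqslant w$. For $S\subset\W$ we write $S_{>z}=\{y\in S:y>z\}$.

\begin{theo}\label{hw}
Suppose $\A^\heartsuit$ is of Verma type, and let $M=M_w/N$ be nonzero. Let $S$ be the set of $y$ such that $N$ has a composition factor $L_x$ with $x\geqslant y$. If $M_y\not\subset N$ for some $y\in S$, then $M$ admits no standard resolution. Otherwise,
\begin{equation}\label{betti}\dim\Ext^n(M,A_z)\geqslant\dim\tilde H_{n-2}(S_{>z})\qquad\text{for all }z\in S\text{ and all }n,\end{equation}
and $M$ admits a standard resolution if and only if equality always holds. The minimal resolution then has the form
\[\cdots\to\bigoplus_{z\in S}M_z\otimes\tilde H_0(S_{>z})\to\bigoplus_{z\in S}M_z\otimes\tilde H_{-1}(S_{>z})\to M_w\to M\to0.\]
\end{theo}

\begin{cor}\label{simple}
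Suppose in addition that \textup{(CM)} holds. Then $L_w$ admits a standard resolution if and only if $L_w[-\ell_w]$ lies in $\A^\heartsuit_{con}$. In particular, for any field $k$, the intersection complex of a Schubert variety $X_w\subset G/B$ admits a standard resolution if and only if $X_w$ is $k$-smooth.
\end{cor}

\subsection{Simple modules in parabolic Category $\OO$}
Parabolic blocks are usually not of Verma type, and need a different argument. Let $\A^\heartsuit$ be the category of modules over a nonnegatively graded quasi-hereditary algebra which is semisimple in degree zero. For $w\in\W$, define a complex $K_w$ of graded modules recursively. Put $K_w^0=M_w$ and $Z^0=\rad M_w$, and for $n\geqslant1$ put
\[K_w^{-n}=\bigoplus_{z}M_z\gs{n}\otimes\Hom(M_z\gs{n},Z^{1-n}),\qquad Z^{-n}=\ker(K_w^{-n}\to K_w^{1-n}).\]
Here $\Hom$ denotes maps of degree zero, and the differential is evaluation. Each step strictly lowers the indices $z$ which occur, so $K_w$ is bounded. Complexes of a similar kind are constructed in \cite[\S8]{MM}.

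\begin{theo}\label{linear}
Suppose that $\Ext^n(L_w,A_z\gs{j})=0$ for all $z$ and all $j\neq n$. Then $L_w$ admits a standard resolution, not assumed to be graded, if and only if $K_w$ resolves $L_w$.
\end{theo}

The hypothesis holds in every integral block of a parabolic category $\OO^\fp$, whose standard objects are the generalized Verma modules. In two cases we obtain an explicit answer to Humphreys' question. The indexing is fixed in Section \ref{facts}.

\begin{theo}\label{hum}
\begin{enumerate}
\item A simple module $L_w$ in a regular integral block of $\OO^\fp$ has a resolution by sums of generalized Verma modules if and only if $X_w$ is rationally smooth.
\item A simple module $L_w$ in a block of $\OO$ with stabilizer $W_\lambda$ has a resolution by sums of Verma modules if and only if, for every $z\in\W$, the polynomial $\sum_{u\in W_\lambda}(-1)^{\ell_u}P_{zu,w}(q)$ is constant.
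\end{enumerate}
\end{theo}

The `if' directions are known. These are the conditions found in \cite[\S4]{BH} and \cite{MM} for the exactness of one particular complex. What we add is that when that complex fails to be a resolution, so does every other.

Two things are not achieved here. For blocks which are both singular and parabolic, we do not translate Theorem \ref{linear} into Kazhdan--Lusztig combinatorics. For modules which are not simple, we have no closed formula for the left side of \eqref{betti}.

\section{Preliminaries on highest weight categories}

\subsection{Standard complexes}
Our conventions are those of \cite[\S3]{Dh}. We will constantly use that
\begin{equation}\label{orth}\RHom(M_y,A_w)=k^{\delta_{y,w}},\qquad\RHom(M_w,M_w)=k,\qquad\RHom(M_y,M_w)=0\text{ unless }y\leqslant w,\end{equation}
along with the graded analogues. We call an object \emph{filtered} if it has a finite filtration with standard subquotients. Projective objects are filtered, the kernel of a surjection of filtered objects is filtered, and $\A^\heartsuit$ has finite global dimension.

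\begin{lem}\label{basic}
\begin{enumerate}
\item Any $N\in\A$ is an iterated extension of objects $M_\lambda[-a]$ for which $\Ext^{-a}(N,A_\lambda)\neq0$. In particular, a morphism in $\A$ is invertible if and only if it induces isomorphisms on all the $\Ext^*(-,A_\lambda)$.
\item A standard complex $K$ is homotopy equivalent to a minimal one, unique up to isomorphism, whose term in degree $a$ is $\bigoplus_\lambda M_\lambda\otimes\Ext^{-a}(FK,A_\lambda)^\vee$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is contained in \cite[Theorem 2.1]{Dh}, whose proof applies equally in the graded case. Existence and uniqueness in (2) hold for bounded complexes over any Krull--Schmidt category. By \eqref{orth}, the complex $\Hom^\bullet(K,A_\lambda)$ computes $\Ext^*(FK,A_\lambda)$, and its differential vanishes when $K$ is minimal.
\end{proof}

\subsection{Open subsets}\label{open}
Let $U\subset\W$ be open, i.e.\ closed under passing to larger elements. For $X\in\A^\heartsuit$, let $X^U$ be the sum of the images of all maps $P_y\to X$ with $y\in U$. Consider the recollement triangle $j_!j^*X\to X\to i_*i^*X$ attached to $U$ \cite[\S3.3]{Dh}. For $X=M_w$, its first term is $M_w$ if $w\in U$, and zero otherwise. So for filtered $X$ the triangle is a short exact sequence. Its first term is filtered by the $M_y$ with $y\in U$, and its last by the $M_y$ with $y\notin U$. The first term is then generated by the $P_y$ with $y\in U$, while the last has no composition factor indexed by $U$. Hence $j_!j^*X=X^U$, and $X\mapsto X^U$ is exact on filtered objects.

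\subsection{Category $\OO$}\label{facts}
A block of $\OO$ is determined by an antidominant weight $\lambda$. By \cite{So90} we may take $\lambda$ to be integral, after replacing $W$ by the integral Weyl group. Let $W_\lambda$ be its stabilizer under the dot action. Then $\W$ is the set of shortest representatives of $W/W_\lambda$, with the Bruhat order and the usual length, and $M_w$ has highest weight $w\cdot\lambda$. Conditions (V1) and (V2) are classical \cite[Chapters 4 and 5]{Hu}. Condition (CM) holds because the open interval $(z,w)$ is a sphere or a ball of dimension $\ell_w-\ell_z-2$ \cite{BW}.

For perverse sheaves on $G/B$ with any field of coefficients, (V1) is proved in \cite[\S2.1]{BBM} and \cite{BR}. By (V1), nonzero maps between standard objects are injective. So (V2) need only be checked when $X_y$ is a divisor in $X_w$, where it follows from \cite[\S7]{Dh}, Schubert varieties being normal.

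For a regular integral block of $\OO^\fp$, we take $\W\subset W$ to be the set of longest representatives of $W_\fp\backslash W$. Thus $L_w$ is the same module as in $\OO$, and $M_w$ now denotes its generalized Verma module.

We will use the following known facts.
\begin{itemize}
\item[(O1)] Every integral block of $\OO^\fp$ has a nonnegative grading, semisimple in degree zero, for which $\Ext^n(M_z,L_w\gs{j})$ and $\Ext^n(L_w,A_z\gs{j})$ vanish unless $j=n$ \cite{BGS,Ba,ADL}.
\item[(O2)] For $\fp=\fb$, a composition factor $L_z\gs{j}$ of $M_w$ has $j\leqslant\ell_w-\ell_z$, and the socle of $M_w$ is $L_e\gs{\ell_w}$ \cite[\S3.11]{BGS}.
\item[(O3)] For $\fp=\fb$, or for $\lambda$ regular, one has \cite{So89,CC}
\[\sum_n\dim\Ext^n(L_w,A_z)\,q^{(\ell_w-\ell_z-n)/2}=\sum_{u\in W_\lambda}(-1)^{\ell_u}P_{zu,w}(q).\]
\item[(O4)] In a regular block of $\OO$, for $z<w$, the dimension of $\Ext^1(L_w,L_z)$ is the Kazhdan--Lusztig coefficient $\mu(z,w)$ \cite[Chapter 8]{Hu}. If it is nonzero and $\ell_w-\ell_z>1$, then $\ell_w-\ell_z$ is odd, and every left or right descent of $w$ is one of $z$ \cite[\S2.3]{KL}.
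\end{itemize}

\section{Resolutions of prescribed shape}

The first proof refines the d\'evissage commonly used to compare triangulated categories, cf.\ \cite[\S3.1]{BBD}.

\begin{proof}[Proof of Theorem \ref{shape}]
By Lemma \ref{basic}(2), $F$ sends $\BGG_\Sigma$ into $\A_\Sigma$. For $X,Y\in\BGG_\Sigma$, consider the maps
\[\phi_m:\Hom_{K^b(\M)}(X,Y[m])\to\Hom_\A(FX,FY[m]).\]
Suppose first that $X=M_\lambda[-a]$ and $Y=M_\mu[-b]$. The target is $\Ext^{m+a-b}(M_\lambda,M_\mu)$. The source agrees with it if $m+a-b\leqslant0$, and vanishes otherwise. So on such pairs every $\phi_m$ is injective, and $\phi_m$ is surjective on all such pairs exactly when $(E_m)$ holds.

By the two four lemmas, the property that $\phi_m$ is surjective and $\phi_{m+1}$ is injective passes to extensions in either variable. Using stupid truncations, every object of $\BGG_\Sigma$ is an iterated extension of objects $M_\lambda[-a]$ with $(\lambda,a)\in\Sigma$. Hence $(E_m)$ implies this property for all $X$ and $Y$. Taking $m=0$ and $m=-1$, we obtain (2) and (3).

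Assume $(E_1)$, and consider a triangle $FY\to N\to FX\to FY[1]$. The last arrow comes from a chain map, so $N$ is represented by a complex with terms $X^n\oplus Y^n$. Thus the essential image of $\BGG_\Sigma$ is closed under extensions. By Lemma \ref{basic}(1) it is all of $\A_\Sigma$.

Conversely, suppose $\xi$ is a nonzero element of $\Ext^{1+a-b}(M_\lambda,M_\mu)$, where $(\lambda,a),(\mu,b)\in\Sigma$ and $1+a-b>0$. Then $\RHom(M_\mu,M_\lambda)=0$ by \eqref{orth}. The class $\xi$ defines an object $N\in\A_\Sigma$ and a triangle
\[M_\mu[-b]\to N\xrightarrow{p}M_\lambda[-a]\xrightarrow{\xi}M_\mu[1-b].\]
A minimal standard resolution of $N$ would consist of $M_\lambda$ in degree $a$ and $M_\mu$ in degree $b$. Its differential would vanish, since $b\neq a+1$ and $\Hom(M_\mu,M_\lambda)=0$. So we would have $N\simeq M_\lambda[-a]\oplus M_\mu[-b]$. The map $p$ is nonzero, as one sees by applying $\Ext^*(-,A_\lambda)$, and it vanishes on the second summand. Hence $p$ would split, contradicting $\xi\neq0$.
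\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
By (O2), the socle of $M_w\gs{-\ell_w}$ lies in degree zero. Each nonzero space of maps between Verma modules is spanned by one injection, so it lies in degree zero for these lifts. Hence $K^b(\M)$ is identified with $\BGG_\Sigma$ for the graded shape $\Sigma=\{((w,-\ell_w),a):w\in\W,\ a\in\Z\}$. The corresponding subcategory of $\A^{gr}$ is the one defined by \eqref{wt}.

By Theorem \ref{shape}, it suffices to show that $\Ext^i(M_y\gs{-\ell_y},M_w\gs{-\ell_w})=0$ for $i>0$. If this group is nonzero, then so is $\Ext^i(M_y\gs{-\ell_y},L_z\gs{j})$ for some composition factor $L_z\gs{j}$ of $M_w\gs{-\ell_w}$. This forces $z\geqslant y$, and $j=i-\ell_y$ by (O1). On the other hand, $j\leqslant-\ell_z\leqslant-\ell_y$ by (O2). Thus $i\leqslant0$.
\end{proof}

\section{Resolutions of arbitrary shape}

In this section and the next, $\A^\heartsuit$ is of Verma type. Let $V=\Hom(P_e,-)$. This is an exact functor, which for Category $\OO$ is Soergel's functor with its module structure forgotten. By (V1), each $V(M_w)$ is one dimensional, and we fix a basis of it. The image of a nonzero map $M_y\to M_w$ contains the socle, so $V$ does not kill the map. Its kernel therefore has no factor $L_e$, and so vanishes. With (V2), we find that $\Hom(M_y,M_w)$ is spanned by an injection if $y\leqslant w$, and is zero otherwise.

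\subsection{Representations of the poset}
Let $\Rep\W$ be the category of contravariant functors from $\W$ to finite dimensional vector spaces. Its simple objects $k_w$ are supported at single elements. The projective cover $Q_w$ of $k_w$ takes the value $k$ on $\{z\leqslant w\}$, with identity transition maps, and vanishes elsewhere.

For a filtered object $X$, write $X^{\geqslant z}$ and $X^{>z}$ for the subobjects of Section \ref{open} attached to $\{y\geqslant z\}$ and $\{y>z\}$. Define $R_0X\in\Rep\W$ by
\[(R_0X)(z)=V(X^{\geqslant z}),\]
with transition maps induced by the inclusions $X^{\geqslant z'}\subset X^{\geqslant z}$ for $z\leqslant z'$.

\begin{lem}\label{r0}
The functor $R_0$ is exact on filtered objects, and sends them to projective objects. It restricts to an equivalence between $\M$ and the category of projective objects of $\Rep\W$. For filtered $X$, there is a natural isomorphism $\Hom(X,A_w)\simeq\Hom(R_0X,k_w)$.
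\end{lem}

\begin{proof}
Exactness follows from Section \ref{open}. We have $R_0M_w=Q_w$, so $R_0X$ is an iterated extension of projectives, and hence projective. The map $\Hom(M_y,M_w)\to\Hom(Q_y,Q_w)$ is injective because $V$ is faithful on $\M$, and the two spaces have the same dimension. This gives the equivalence.

Since $X^{>w}=\sum_{y>w}X^{\geqslant y}$ and $V$ is exact, we have
\[\Hom(R_0X,k_w)^\vee=(R_0X)(w)\Big/\sum_{y>w}(R_0X)(y)=V(X^{\geqslant w}/X^{>w}).\]
The object $X^{\geqslant w}/X^{>w}$ is a sum of copies of $M_w$. By \eqref{orth}, the maps
\[\Hom(X,A_w)\to\Hom(X^{\geqslant w},A_w)\leftarrow\Hom(X^{\geqslant w}/X^{>w},A_w)\]
are isomorphisms. Hence $X^{\geqslant w}/X^{>w}\simeq M_w\otimes\Hom(X,A_w)^\vee$ naturally in $X$, and the last claim follows.
\end{proof}

As $\Rep\W$ has finite global dimension, we may and do use $R_0$ to identify
\[K^b(\M)\simeq D^b(\Rep\W).\]

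Let $S\subset\{y<w\}$ be closed, i.e.\ stable under passing to smaller elements. Let $Q_S\subset Q_w$ be the subrepresentation with support $S$. We write $K_S$ for the minimal projective resolution of $Q_w/Q_S$, viewed as a minimal standard complex. Its terms are given by the following well known analogue of Hochster's formula.

\begin{lem}\label{hoch}
We have $K_S^0=M_w$, and $K_S^{-n}\simeq\bigoplus_{z\in S}M_z\otimes\tilde H_{n-2}(S_{>z})$ for $n\geqslant1$.
\end{lem}

\begin{proof}
Consider the complex whose term in degree $-n$ is the sum of the $Q_{y_0}$ over chains $y_0<\cdots<y_n$ in $S$, with the simplicial differential. Its value at $z$ is the chain complex of $\{y\in S:y\geqslant z\}$, which is a cone if $z\in S$ and is empty otherwise. So it is a projective resolution of $Q_S$. Applying $\Hom(-,k_z)$ retains the chains with $y_0=z$. Hence $\Ext^n(Q_S,k_z)$ is dual to $\tilde H_{n-1}(S_{>z})$ for $z\in S$, and vanishes for other $z$. It remains to splice the minimal resolution of $Q_S$ with the inclusion $Q_S\subset\rad Q_w$.
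\end{proof}

\subsection{The retraction}
\begin{proof}[Proof of Theorem \ref{main}]
(1) Identify $\A$ with the homotopy category of bounded complexes of projectives, and define $R$ by applying $R_0$ termwise. Let $K$ be a bounded complex of filtered objects, and $P\to K$ a bounded projective resolution. The cone is a bounded acyclic complex of filtered objects. By descending induction its objects of cycles are filtered, so it remains acyclic after applying $R_0$. Thus $R_0P\to R_0K$ is an isomorphism in $D^b(\Rep\W)$, natural in $K$. In other words, $R$ may be computed on any bounded complex of filtered objects, and in particular $RF\simeq\id$. Applying Lemma \ref{r0} to a projective model of $N$, and then to the standard complex $RN$, gives
\[\Ext^n(N,A_w)\simeq\Ext^n_{\Rep\W}(RN,k_w)\simeq\Ext^n(FRN,A_w).\]
Note that by Lemma \ref{basic}(1), it follows that $R$ reflects isomorphisms.

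(2) If $N\simeq FK$, then $RN\simeq K$. This gives the first assertion, and also uniqueness, by Lemma \ref{basic}(2). Let $K$ be indecomposable, and let $f$ be an endomorphism of $FK$. The endomorphism ring of $K$ is local, so one of $Rf$ and $1-Rf$ is invertible, and hence so is one of $f$ and $1-f$. Thus $FK$ is indecomposable. The claim about summands now follows from the Krull--Schmidt theorem.

(3) The category $\BGG$ has finite length, and its simple objects are the $M_z[-\ell_z]$. Its short exact sequences split in each degree, and so give triangles in $K^b(\M)$. In particular, totalization defines a triangulated functor $D^b(\BGG)\to K^b(\M)$.

For $S=\{y<w\}$ the complex $K_S$ resolves $k_w$. By Lemma \ref{hoch} and (CM), its shift $I_w=K_S[-\ell_w]$ lies in $\BGG$. Moreover,
\[\Hom_{K^b(\M)}(M_z[-\ell_z],I_w[m])=\Ext_{\Rep\W}^{m+\ell_z-\ell_w}(Q_z,k_w),\]
which is $k$ if $z=w$ and $m=0$, and is zero otherwise. Hence $\Hom_{K^b(\M)}(X,I_w[m])=0$ for all $X\in\BGG$ and $m\neq0$. Since $\BGG$ is a full subcategory of $K^b(\M)$, it follows that $I_w$ is injective in $\BGG$.

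The top term $M_w[-\ell_w]$ is a subobject of $I_w$, and the quotient involves only indices $z<w$. By induction, the $I_w$ generate $D^b(\BGG)$ as a triangulated category. We have just seen that totalization is bijective on the spaces $\Hom(I_y,I_w[m])$, so it is fully faithful. Its image contains every $M_w$, so it is an equivalence.
\end{proof}

\section{Highest weight modules admitting resolutions}

\begin{proof}[Proof of Theorem \ref{hw}]
Suppose $M$ has a minimal standard resolution $K$. By Lemma \ref{basic}(2), $K$ lies in nonpositive degrees and $K^0=M_w$. So $M\simeq M_w/N'$, where $N'$ is a sum of standard subobjects. As $\Hom(M_w,M)$ is one dimensional, $N=N'$. Any $y\in S$ then lies below the index of one of these subobjects, whence $M_y\subset N$. This proves the first claim.

Assume from now on that $M_y\subset N$ for all $y\in S$. By Lemma \ref{hoch}, the projection $M_w\to M$ defines a map $\epsilon:FK_S\to M$. We claim that
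\[R\epsilon:K_S\to RM\]
is a split monomorphism.

We work in $D^b(\Rep\W)$, where $RN$ and $RM$ lie in nonpositive degrees. There is an exact sequence
\[H^0(RN)\to Q_w\to H^0(RM)\to0.\]
If $P\to N$ is a projective cover, the image of the first arrow is the image of $R_0P\to R_0M_w$. For $z\notin S$, the object $N$ has no composition factor $L_y$ with $y\geqslant z$, so $P^{\geqslant z}$ maps to zero in $N$. Hence the image lies in $Q_S$, and we obtain maps
\[K_S\xrightarrow{R\epsilon}RM\to H^0(RM)\to Q_w/Q_S.\]
On $H^0$, the composite is induced by the identity of $Q_w$. It is therefore an isomorphism, which proves the claim.

Write $RM\simeq K_S\oplus K'$. Then \eqref{betti} follows from Theorem \ref{main}(1) and Lemmas \ref{basic}(2) and \ref{hoch}. For $z\notin S$ we have $\RHom(N,A_z)=0$, so $M$ and $FK_S$ have the same extensions with $A_z$. Thus equality always holds in \eqref{betti} if and only if $K'=0$.

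If $K'=0$, then $R\epsilon$ is invertible, and hence so is $\epsilon$. Conversely, if $M$ admits a standard resolution, then $M\simeq FRM\simeq FK_S\oplus FK'$. Since $M$ is indecomposable and $F$ is faithful, $K'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
For $M=L_w$ we have $S=\{y<w\}$, and $S_{>z}$ is the interval $(z,w)$. If $L_w$ admits a standard resolution, then $L_w\simeq FK_S$, and $K_S[-\ell_w]$ lies in $\BGG$ by (CM). The converse is \eqref{dh}. For the last assertion, it is shown in \cite[\S7]{Dh} that $L_w$ lies in a shift of $\A^\heartsuit_{con}$ exactly when $X_w$ is $k$-smooth. The hypothesis made there on links holds because Schubert varieties are normal.
\end{proof}

\section{Simple modules in parabolic Category $\OO$}

\subsection{Linearizing a resolution}
The idea of the next proof is to pass to the linear part of a minimal complex, as is done for free resolutions in \cite{EFS}.

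\begin{proof}[Proof of Theorem \ref{linear}]
Only one direction needs an argument. Let $(K,d)$ be a minimal standard resolution of $L_w$. By Lemma \ref{basic}(2), it lies in nonpositive degrees and $K^0=M_w$. The projection $\epsilon:K\to L_w$ is a quasi-isomorphism.

Grade $K^{-n}$ by placing the tops of its summands in degree $n$. A map between nonisomorphic standard objects has only components of positive degree. Hence $d=d_0+d_1+\cdots$, where $d_i$ raises degrees by $i$. Then $K_0=(K,d_0)$ is a minimal complex of graded modules. We claim that $\epsilon:K_0\to L_w$ is again a quasi-isomorphism.

By Lemma \ref{basic}(2), the spaces $\Ext^n(L_w,A_z)$ and $\Ext^n(K_0,A_z)$ have the same dimension, namely the multiplicity of $M_z$ in $K^{-n}$. By Lemma \ref{basic}(1), it therefore suffices to show that the map between them induced by $\epsilon$ is injective.

Let $I$ be a bounded graded injective resolution of $A_z$. Put $C=\Hom^\bullet(K,I)$, formed without regard to gradings. Then $C=\bigoplus_jC_j$, where $C_j$ consists of the maps raising degrees by $j$. The differential decomposes accordingly as $D=D_0+D_1+\cdots$, and $(C,D_0)=\Hom^\bullet(K_0,I)$. As $K^{-n}$ is a sum of objects $M_y\gs{n}$, we have
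\[H^n(C_j,D_0)=\Ext^n(K_0,A_z\gs{-j})=0\qquad\text{for }j\neq-n.\]
The subcomplex $C_{>-n}$ of $(C,D)$ has a finite filtration with subquotients $(C_j,D_0)$, for $j>-n$. Hence $H^n(C_{>-n},D)=0$.

By hypothesis, any class in $\Ext^n(L_w,A_z)$ is represented by a cocycle $\xi:L_w\to I^n$ of degree $-n$. The composite $\xi\epsilon\in C^n_{-n}$ is a cocycle for both $D$ and $D_0$. Suppose that $\xi\epsilon=D_0\eta$, where we may take $\eta\in C^{n-1}_{-n}$. Then $\xi\epsilon-D\eta$ is a $D$-cocycle in $C^n_{>-n}$, and so is a $D$-coboundary. Thus $\xi\epsilon$ is a $D$-coboundary. Since $K\to L_w$ is a quasi-isomorphism, the class of $\xi$ vanishes. This proves the claim.

It remains to identify $K_0$ with $K_w$. Suppose they agree in degrees greater than $-n$. By exactness, $K_0^{-n}$ surjects onto $Z^{1-n}$. The kernel is a quotient of $K_0^{-n-1}$, so the surjection is bijective on the pieces of internal degree $n$. Now $\Hom(M_z\gs{n},X)\to\Hom(P_z\gs{n},X)$ is injective for every $X$, and bijective for $X=K_0^{-n}$. It follows that
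\[\Hom(M_z\gs{n},K_0^{-n})\simeq\Hom(M_z\gs{n},Z^{1-n}).\]
This identifies $K_0^{-n}$ with $K_w^{-n}$, compatibly with the differentials.
\end{proof}

\subsection{Homomorphisms of degree one}
Consider a regular integral block of $\OO^\fp$. Generalized Verma modules admit nonstandard homomorphisms, which are not known in general. However, only maps of degree one enter $K_w$, and these can be controlled.

For a simple reflection $s$, let $T$ be translation onto the $s$-wall, $T'$ its two-sided adjoint, and $\theta=T'T$. We use the following facts \cite{St03,St05}. The functor $\theta$ has a graded lift, and the unit becomes a map $\id\gs{1}\to\theta$. If $w\in\W$ and $ws\notin\W$, then $\theta M_w=0$. If $ws<w$ both lie in $\W$, then the unit fits into an exact sequence
\begin{equation}\label{theta}0\to M_w\gs{1}\to\theta M_w\xrightarrow{\pi}M_{ws}\to0,\end{equation}
and, forgetting gradings, $TM_w\simeq TM_{ws}$ is a standard object on the wall.

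\begin{lem}\label{degone}
If there is a nonzero graded map $\phi:M_z\gs{1}\to M_w$, then $\ell_w-\ell_z=1$.
\end{lem}

\begin{proof}
We induct on $\ell_w$. If $w$ is the minimal element of $\W$, then $M_w$ is simple and there is no such map. Otherwise, choose $s$ with $ws<w$ and $ws\in\W$. By \eqref{theta} and the naturality of the unit, $\theta\phi\neq0$. In particular $T\phi\neq0$, and $zs\in\W$.

Suppose $zs>z$. Since $L_z$ occurs in degree one of $M_w$, we have $\Ext^1(L_w,L_z)\neq0$. As $s$ is a descent of $w$ and not of $z$, (O4) gives $\ell_w-\ell_z=1$.

Suppose instead that $zs<z$. Comparing the sequences \eqref{theta} for $z$ and $w$, we see that $\pi\circ\theta\phi$ factors through a graded map $\bar\phi:M_{zs}\gs{1}\to M_{ws}$. The map $\pi$ is adjoint to a nonzero map $\pi':TM_w\to TM_{ws}$, which is invertible because standard objects have scalar endomorphisms. So $\pi\circ\theta\phi$, being adjoint to $\pi'\circ T\phi$, is nonzero. Hence $\bar\phi\neq0$, and by induction $\ell_w-\ell_z=\ell_{ws}-\ell_{zs}=1$.
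\end{proof}

\begin{proof}[Proof of Theorem \ref{hum}]
We claim that in both cases, $L_w$ admits a standard resolution if and only if $L_w[-\ell_w]\in\A^\heartsuit_{con}$. In case (2) this is Corollary \ref{simple}. In case (1), one direction is \eqref{dh}. For the other, (O1) and Theorem \ref{linear} show that $K_w$ resolves $L_w$. By Lemma \ref{degone} and induction on $n$, the module $M_z$ occurs in $K_w^{-n}$ only if $\ell_z=\ell_w-n$. So $K_w[-\ell_w]$ lies in $\BGG$, as required.

Membership in the heart means that $\Ext^n(L_w,A_z)=0$ for $n\neq\ell_w-\ell_z$. By (O3), this says that the polynomials appearing there are constant, which proves (2). In case (1) these polynomials are the $P_{z,w}$ with $z\in\W$. Since $w$ is longest in $W_\fp w$, the polynomial $P_{y,w}$ depends only on the coset $W_\fp y$. So the condition is that $P_{y,w}=1$ for all $y\leqslant w$ in $W$, i.e.\ that $X_w$ is rationally smooth \cite{KL}.
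\end{proof}

\section{Worked examples}\label{examples}

\subsection{Type $A_2$}
In a regular block for $\fsl_3$, with simple reflections $s$ and $t$, the Verma modules are multiplicity free. So every submodule of $M_w$ is a sum of Verma submodules, and $\Hom(M_z,-)=\Hom(P_z,-)$ on $\M$. It follows that every $K_S$ is a resolution. Counting the closed subsets $S$, we find $1+2+2+5+5+8=23$ highest weight modules. All have standard resolutions, but only $17$ of these resolutions are shifts of objects of $\BGG$. Among the remaining six is the one for $w=sts$ and $S=\{e,s,t\}$. Here $S_{>e}$ consists of two points, and Theorem \ref{hw} gives the complex
\[0\to M_e\to M_s\oplus M_t\to M_{sts}\to0.\]

\subsection{Type $A_4$}
The obstruction used in \cite[\S8]{Dh} is that $\rad M_w$ need not be generated by highest weight vectors. This is not the only obstruction. Take $\g=\fsl_5$ and $w=53241$, of length $8$. Its left and right descent sets are both $\{s_1,s_2,s_4\}$. The only smaller permutation having all these descents is $32154$, of length $4$. By (O4), every simple quotient of $\rad M_w$ is an $L_y$ with $\ell_y=7$. Hence $\rad M_w$ is the sum of the corresponding submodules $M_y$.

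On the other hand, $X_w$ is the inverse image of $\{E\in\operatorname{Gr}(3,5):\dim E\cap\mathbb{C}^3\geqslant2\}$. Near $\mathbb{C}^3$, this variety is the cone over $\mathbb{P}^1\times\mathbb{P}^2$, which is not rationally smooth. By Theorem \ref{hum}, $L_w$ has a presentation by Verma modules, but no resolution by them of any shape.

\subsection{Failure of uniqueness}
Finally, we show that Theorem \ref{main} is false for general highest weight categories. Consider representations of the quiver with arrows $d\to b$, $b\to a$ and $b\to c$. Thus $P_a=L_a$, $P_c=L_c$, $\rad P_b=L_a\oplus L_c$ and $\rad P_d=P_b$. For the order $a<b<c<d$ this is a highest weight category, with
\[M_a=L_a,\qquad M_b=P_b/L_c,\qquad M_c=L_c,\qquad M_d=P_d.\]
Up to scalars, the only nonzero maps between distinct standard objects are injections $f:M_a\to M_b$, $g:M_c\to M_d$ and $h:M_a\to M_d$. For $t\in\{0,1\}$, consider the minimal complex
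\[C_t:\quad M_a\oplus M_c\to M_b\oplus M_d,\qquad(x,y)\mapsto(f(x),\,t\,h(x)+g(y)).\]
The automorphisms of its terms are diagonal, so $C_0$ and $C_1$ are not isomorphic.

However, both differentials are injective, and they have isomorphic cokernels. Indeed, put $X=M_d/M_c$. Then $\rad X\simeq M_b$, so the composite $M_a\to M_d\to X$ equals $\iota f$ for an embedding $\iota:M_b\to X$. The cokernel for $C_t$ is the quotient of $M_b\oplus X$ by the image of $(f,t\iota f)$. The automorphism $(m,x)\mapsto(m,x-t\iota(m))$ identifies this quotient with $L_b\oplus X$. Thus $L_b\oplus X$ has two nonisomorphic minimal standard resolutions, and $F$ has no left inverse.

\end{document}
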